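# Time-delayed quantum feedback for long times and arbitrary delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of a finite-dimensional quantum system under time-delayed coherent feedback is reduced to a product of finite matrices, with a proven error bound. The system may be driven and non-linear, and it may couple to several loops with incommensurate delays. For any fixed network, the state at time $t$ is obtained to accuracy $\varepsilon$ in $(t/\varepsilon)^{o(1)}$ operations, whereas direct evaluation of the known cascade mapping has a cost exponential in $t$. The derivation uses a cluster expansion in which the discarded terms are bounded by physical evolutions. For weak feedback, we also obtain a cost polynomial in $1/\varepsilon$, uniformly in the delays. For a two-level atom under pulsed control, we prove that at high accuracy the dimension of our matrices is optimal among linear models, up to a constant in the exponent.

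---

*Introduction.—*An emitter that meets its own radiation after a delay $\tau$ is already entangled with the field that drives it. This makes delayed coherent feedback useful for control and for generating many-photon states [1]. It also makes the dynamics hard to predict, since the memory of the loop is a continuum of modes.

Grimsmo [2] eliminated this continuum exactly. The state of a $d$-level system after $k$ round trips is a generalized trace of the propagator for $k$ cascaded copies of the system. Whalen, Grimsmo and Carmichael [3] extended the mapping to networks with commensurate delays. The propagator has $d^{4k}$ entries, so direct evaluation is limited to a few round trips.

Tensor networks reach longer times. Pichler and Zoller [4] represent the in-loop field by a matrix product state. Vodenkova and Pichler [5], in the work closest to ours, compress the cascade propagator. They find numerically that it obeys an area law for the emitters studied, and obtain steady states even at long delays. Their method needs commensurate delays, and its efficiency is an empirical finding.

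Existing rigorous results do not settle the cost. Trivedi [6] approximates delayed reservoirs by $\mathrm{poly}(t,1/\varepsilon)$ modes, which gives an efficient *quantum* algorithm. Classical bounds are known for smooth reservoirs, including a bond dimension $\propto t^4/\varepsilon^2$ for an Ohmic bath [7] and polynomial or quasipolynomial costs for other baths [8]. These rely on fitting the bath correlation function by a few exponentials [9], which is not possible for a delayed delta function. Compression theorems for spin chains [10,11] do not transfer directly either, because the generalized trace can amplify an error by $d^{2(k-1)}$.

In this letter we give what is, to our knowledge, the first classical algorithm for delayed feedback whose cost is provably polynomial in $t$ and $1/\varepsilon$. The cost in fact grows more slowly than any power of $t/\varepsilon$. We assume nothing about the ratios of the delays, the drive strength, the entanglement, or the existence of a steady state.

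We borrow the idea of building a tensor network from a truncated cluster expansion, which was developed for thermal states [12–14]. We also borrow the idea of bounding errors by correlation functions of an exact evolution [7,15]. The new ingredients are a truncation rule whose error grows only linearly in time, and an efficient evaluation of the clusters for arbitrary real delays. We describe the construction below and then apply it to a two-level atom. Complete derivations are in the Supplemental Material.

*Physical setup.—*A system of dimension $d\ge2$ couples to unidirectional bosonic channels at finitely many points $j$. In the interaction picture of the field,

$$
H(t)=H_S+i\sum_j\big[L_j\,b^\dagger_{c(j)}(t-x_j)-\text{H.c.}\big],\tag{1}
$$

with $[b_c(t),b_{c'}^\dagger(t')]=\delta_{cc'}\delta(t-t')$. Point $j$ lies on channel $c(j)$ at position $x_j$, measured in units of time. Points on the same channel have distinct positions, and a channel with a single point describes ordinary loss. The field starts in the vacuum, and constant coherent drives are included in $H_S$. The setup of Ref. [2] has one channel, with $x_1=0$, $x_2=\tau$, $L_1=\sqrt{\kappa_1}a_1$ and $L_2=e^{i\phi}\sqrt{\kappa_2}a_2$.

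If the field never returned, the generator would be

$$
\mathcal L_0=-i[H_S,\bullet]+\sum_j\Big(L_j\bullet L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\bullet\}\Big).\tag{2}
$$

Each pair of points on a common channel with $x_j>x_i$ adds two types of delayed process, $\alpha=(i,j,\pm)$. Both have delay $\tau_\alpha=x_j-x_i$ and rate $g_\alpha=2\|L_i\|\|L_j\|$. Their emission and absorption superoperators are

$$
\mathcal A_+=\frac{L_i\,\bullet}{\|L_i\|},\quad
\mathcal B_+=\frac{[\bullet,L_j^\dagger]}{2\|L_j\|},\quad
\mathcal A_-=\frac{\bullet\,L_i^\dagger}{\|L_i\|},\quad
\mathcal B_-=\frac{[L_j,\bullet]}{2\|L_j\|}.\tag{3}
$$

All four are *contractions*, by which we mean maps of diamond norm at most one.

Let $r$ be the number of types, and let $\tau$ be at least as large as every delay. We write

$$
\Gamma=\sum_\alpha g_\alpha,\qquad \nu=\Gamma\tau,\qquad t=k\tau .\tag{4}
$$

Taking $k$ to be an integer is no restriction. Types with delay longer than $t$ can be dropped, and $\tau$ can then be increased by less than a factor of two so that it divides $t$.

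We also allow *pulses*, meaning instantaneous contractions of the system. These describe control operations, measurements, and the operator insertions in multi-time correlation functions.

*A finite schedule for the future.—*An *arc* $(\alpha,s)$ consists of an emission $\mathcal A_\alpha$ at time $s$ and an absorption $\mathcal B_\alpha$ at time $s+\tau_\alpha$. A *diagram* $G$ is a finite set of arcs inside $[0,t]$. Let $\mathcal W(G)$ be the time-ordered product of its vertices and of the pulses, with evolution under $\mathcal L_0$ in between. The exact state is

$$
\rho_S(t)=\int d\mu(G)\,\mathcal W(G)\rho_S(0),\qquad
\int d\mu=\sum_{n\ge0}\frac1{n!}\prod_{l=1}^n\sum_{\alpha_l}g_{\alpha_l}\!\int ds_l .\tag{5}
$$

For a single loop, this is the cascade solution of Ref. [2] expanded in the coupling between copies. The total weight of the diagrams grows exponentially with $t$, so adding the absolute values of discarded terms gives no useful error bound at long times.

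We organize Eq. (5) using one integer $N$. Time is divided into *rounds* of length $\tau$, and each round into $N$ *bins* of length $\Delta=\tau/N$. The rounds are collected into consecutive *blocks* of $N$ rounds. The bins serve only for bookkeeping: vertex times remain continuous, and the delays need not be multiples of $\Delta$.

Two arcs are linked if they have vertices in a common bin. The connected components of a diagram are its *clusters*. The *size* of a cluster is its number of arcs, its *support* is the set of bins containing its vertices, and it is *born* in the earliest of these bins. The clusters of size $n$ born in a given round form a *group*, which is *crowded* if it has more than $N2^{-n}$ members. Our truncation rule is:

> A diagram is *admissible* if, in every block, the crowded groups contain at most $N$ arcs in total.

Admissible diagrams can have a number of arcs proportional to $t$, so this is not a truncation at fixed perturbative order.

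The sum over admissible diagrams can be generated bin by bin with a finite memory. When a cluster is born, we choose all of it at once and record the operations it will perform in later bins. The memory holds this schedule, together with counters that enforce the rule. This gives

$$
\tilde\rho_S(t)=\langle\mathrm{out}|\,\mathcal P_{kN}T_{kN}\cdots\mathcal P_1T_1\,\mathcal P_0\,|\mathrm{in}\rangle\,\rho_S(0).\tag{6}
$$

Here $\mathcal P_b$ is an optional pulse at time $b\Delta$. Each $T_b$ is a $D\times D$ matrix whose entries are system superoperators. The $T_b$ depend neither on the pulses nor on $k$, and they repeat with period $N^2$.

Our main result is the following. For every network of the form (1), every pulse sequence, and every $N$ such that $k(87\nu/N)^N\le1$,

$$
\|\tilde\rho_S(t)-\rho_S(t)\|_1\le 2k\Big(\frac{87\,\nu}{N}\Big)^{N},\qquad D\le(rd)^{O(N)} .\tag{7}
$$

The constant in $O(N)$ is absolute. Accuracy $\varepsilon\le1$ is therefore reached with

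$$
N=O\Big(1+\nu+\frac{\Lambda}{\ln(e+\Lambda/\nu)}\Big),\qquad \Lambda=\ln\frac{2k}{\varepsilon}.\tag{8}
$$

Without pulses, the periodic product in Eq. (6) can be evaluated by repeated squaring. The total number of arithmetic operations, including the construction of the $T_b$, is then

$$
(rd)^{O(N)}\;\mathrm{polylog}\big[(2+\|\mathcal L_0\|\tau)\,k/\varepsilon\big].\tag{9}
$$

A general pulse sequence costs at most an additional factor $k$.

To read Eq. (9), note that $N=\lceil\max(87e^{1/a}\nu,\,a\Lambda)\rceil$ suffices for any $a>0$. At fixed $r$ and $d$, the factor $(rd)^{O(N)}$ is thus at most

$$
e^{C_a(1+\nu)}\Big(\frac{t}{\tau\varepsilon}\Big)^{a}\qquad\text{for every }a>0,\tag{10}
$$

with a suitable constant $C_a$. The only exponential dependence is on $\nu$, which measures the feedback acting during one round trip. The drive strength enters logarithmically. For a single loop, $k\nu=\Gamma t$. Choosing the cheaper of Eq. (9) and the cascade of Ref. [2] therefore reduces the exponential factor to $e^{O(\sqrt{\Gamma t})}$ at fixed accuracy, whatever the delay.

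The error in Eq. (7) does not grow exponentially for a physical reason. Suppose we fix some clusters and sum over all the others. The others must avoid the bins already occupied, and are otherwise unconstrained. Their sum is the exact evolution of the same network with its Hamiltonian *switched off* during those bins. It is therefore a contraction, however long the evolution lasts.

*Weak feedback.—*The dependence on the delays disappears when the system relaxes faster than the feedback acts. Suppose there are no pulses, and that $\|e^{u\mathcal L_0}X\|_1\le\psi(u)\|X\|_1$ for all traceless $X$. Define

$$
q=4\Gamma\int_0^\infty\psi(u)\,du .\tag{11}
$$

The $n$-arc term of Eq. (5) then has trace norm at most $q^n$, for all times and all delays. For fixed $q<1$, $r$ and $d$, the state can be computed in

$$
\mathrm{poly}(1/\varepsilon)\;\mathrm{polylog}\big[2+(\|\mathcal L_0\|+\Gamma)t\big]\tag{12}
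$$

operations. The loops may hold arbitrarily many photons. In this regime, Eq. (12) proves the tractability of long delays observed in Ref. [5] and extends it to incommensurate delays.

*The memory needed for a two-level atom.—*Consider the example of Ref. [2], with $L_1=\sqrt\gamma\,\sigma_-$ and $L_2=-\sqrt\gamma\,\sigma_-$. Here $r=d=2$ and $\nu=4\gamma\tau$. Equations (7)–(10) hold at every drive strength, including the regimes of trapped population and long-lived Rabi oscillations. For unequal couplings $\kappa_{1,2}$ and total decay rate $\kappa$, including loss, Eq. (12) applies whenever $\kappa\ge46\sqrt{\kappa_1\kappa_2}$.

Could a much smaller memory suffice? Define a *linear model* of dimension $R$ as a vector in $\mathbb C^R$ that is updated at each step by a matrix depending only on the time and the current pulse, and is read out linearly at the end. Equation (6) is such a model, with $R=d^2D$. So are finite Markovian embeddings, truncated hierarchies and matrix product process tensors [16].

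Take the undriven atom with $t=2\tau$, and allow $M\ge\gamma\tau$ equally spaced pulses per round trip. Every linear model that is accurate for all such pulse sequences satisfies

$$
R\ge\tfrac34\,2^M\qquad\text{at accuracy}\qquad \varepsilon=\tfrac12\Big(\frac{\gamma\tau}{eM}\Big)^M .\tag{13}
$$

Equation (7) reaches this accuracy with $N=1000M$. The minimal dimension is therefore $2^{\Theta(M)}$, and $M$ has the same order as the right-hand side of Eq. (8). Along this family, our joint dependence on delay and accuracy is optimal up to a constant in the exponent.

Most of the dependence on the delay persists at low accuracy. If we add two qubits that do not couple to the field, then for large $\gamma\tau$,

$$
R\ge2^{\Omega(\gamma\tau/\ln\gamma\tau)}\qquad\text{already at }\varepsilon=\tfrac14 .\tag{14}
$$

Thus neither an area law [5] nor the linear growth of dimension argued for in Ref. [17] can give a polynomial-size linear model for arbitrary pulsed control.

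*Conclusions.—*Any fixed finite-dimensional network with delayed coherent feedback can be simulated classically at a cost subpolynomial in $t/\varepsilon$, with a guaranteed error and for arbitrary delays. The constants have not been optimized. We report no numerical tests and do not claim an advantage over adaptive tensor network codes at moderate parameters. The lower bounds concern linear models with pulses, and they leave open the optimal running time for a single autonomous evolution.

---

# Supplemental Material

Section I derives the diagrammatic series and its contraction property. Section II bounds the truncation error. Section III constructs the matrices $T_b$ and bounds their dimension and cost, completing the proof of Eqs. (7) and (9). Sections IV and V treat weak feedback and the lower bounds. Superoperator norms are diamond norms throughout.

## I. THE DIAGRAMMATIC SERIES

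We define the white-noise model as a limit, as in Ref. [6]. Convolve each $b_c(t)$ with a smooth non-negative function of unit integral and width $\xi$. Write $b_j(u)$ for the smoothed field at point $j$. Its only non-zero vacuum two-point function is

$$
C_{ji}(u-u')=\langle b_j(u)b_i^\dagger(u')\rangle=\delta_{c(i)c(j)}\,\delta_\xi(u-u'-x_j+x_i),\tag{S1}
$$

where $\delta_\xi$ is even, non-negative and normalized. For later use, we multiply the whole of $H(t)$ by a switch $\chi(t)\in\{0,1\}$ that is constant on each bin.

Expand the evolution in $\mathcal V_j(u)=[L_jb_j^\dagger(u)-L_j^\dagger b_j(u),\bullet]$. For $\xi>0$ the series converges on the vacuum, since its $n$th term is bounded by $\mathrm{const}^n/\sqrt{n!}$. By Wick's theorem, the trace over the field is a sum over pairings. For any system superoperator $\mathcal Y$ acting between times $u'<u$, one pairing gives

$$
\mathrm{tr}_B\,\mathcal V_j(u)\,\mathcal Y\,\mathcal V_i(u')\big(X\otimes|0\rangle\langle0|\big)
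=C_{ji}(u-u')\Big(\big[\mathcal Y(L_iX),L_j^\dagger\big]+\big[L_j,\mathcal Y(XL_i^\dagger)\big]\Big),\tag{S2}
$$

multiplied by $\chi(u)\chi(u')$.

The terms with $n$ pairs have total norm at most $(\mathrm{const}\cdot t)^n/n!$, uniformly in $\xi$. The product of system superoperators is bounded. It is also continuous in the vertex times, except where vertices cross each other or a bin edge. Dominated convergence therefore lets us take $\xi\to0$ term by term. There are three cases on each channel:

- For $i=j$, half the weight of $\delta_\xi$ lies at $u>u'$. The pair becomes the dissipator of $L_j$. These terms combine with $H_S$ into evolution under $\chi\mathcal L_0$.
- For $x_j>x_i$, the pair becomes the two arcs of Eq. (3), with a factor $\chi$ at each end.
- For $x_j<x_i$, the pair vanishes because $u>u'$.

Setting $\chi=1$ gives Eq. (5).

Let $\mathcal W_b(G)$ be the factor of $\mathcal W(G)$ belonging to bin $b$, excluding pulses. It is a contraction, and it equals $e^{\Delta\mathcal L_0}$ if the bin is empty. Given a set $Q$ of bins and contractions $\mathcal X_b$ for $b\in Q$, let $\mathcal W^{\mathcal X}(G)$ denote $\mathcal W(G)$ with $\mathcal W_b$ replaced by $\mathcal X_b$ on $Q$. Then

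$$
\Big\|\int_{\mathrm{supp}\,G\,\cap\,Q=\emptyset}d\mu(G)\;\mathcal W^{\mathcal X}(G)\Big\|\le1 .\tag{S3}
$$

Indeed, this integral is the series for the model with $\chi=0$ on $Q$ and with the $\mathcal X_b$ applied as extra pulses. For $\xi>0$ that evolution consists of adjoining the vacuum, applying unitary conjugations and contractions, and taking a partial trace. Its norm is at most one, and the bound survives the limit.

## II. THE TRUNCATION ERROR

### A. The weight of a cluster

Let $w_n$ be the $\mu$-measure of the clusters of size $n$ born in a given round. Such a cluster contains an arc that starts in that round. Its link graph has a spanning tree rooted at this arc.

The choice of root has measure at most $\Gamma\tau=\nu$. Every other arc has one of its two vertices in one of the at most two bins of its parent, so its choice has measure at most $4\Gamma\Delta=4\nu/N$. There are $n^{n-1}$ rooted trees on $n$ labelled arcs, and $n^{n-1}/n!\le e^{n-1}$. Hence

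$$
w_n\le\frac{n^{n-1}}{n!}\,\nu\Big(\frac{4\nu}N\Big)^{n-1}\le\frac N{4e}\Big(\frac{4e\nu}{N}\Big)^n .\tag{S4}
$$

### B. Inclusion and exclusion in one block

For a set $U$ of clusters with disjoint supports, let $\#U$ be its number of clusters and $|U|$ its number of arcs. For a set born in one block, put $f(U)=1$ if it is admissible and $f(U)=0$ otherwise. Möbius inversion over subsets of clusters gives

$$
f(G)=\sum_{U\subseteq G}\hat f(U),\qquad
\hat f(U)=\sum_{V\subseteq U}(-1)^{\#U-\#V}f(V).\tag{S5}
$$

Clearly $\hat f(\emptyset)=1$ and $|\hat f(U)|\le2^{\#U}$. For non-empty $U$, the coefficient vanishes in two cases.

First, suppose $|U|\le N$. Then every subset of $U$ is admissible, and the alternating sum is zero.

Second, suppose some cluster $c\in U$ lies in a group that is not crowded in $U$. That group is not crowded in any subset of $U$. Hence $f(V\cup\{c\})=f(V)$ for all $V\subseteq U\setminus\{c\}$, and the terms cancel in pairs.

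The surviving sets therefore have $|U|>N$, and each of their groups is empty or crowded. For any $z\ge1$, dropping the requirement of disjoint supports gives

$$
\int_{U\ne\emptyset}d\mu(U)\,|\hat f(U)|\le z^{-N}\prod_{\text{rounds}}\;\prod_{n\ge1}\Big(1+\sum_{j>N2^{-n}}\frac{(2z^nw_n)^j}{j!}\Big).\tag{S6}
$$

Choose $z=N/(16e\nu)$. This exceeds one, because the hypothesis of Eq. (7) implies $N\ge87\nu$. By Eq. (S4), $2z^nw_n\le(N/2e)4^{-n}$. Using $j!\ge(j/e)^j$ and $j>N2^{-n}$, the sum over $j$ is at most

$$
\sum_{j\ge1}\big(2^{-n-1}\big)^j\le\tfrac43\,2^{-n-1}.\tag{S7}
$$

Each round thus contributes a factor of at most $e^{2/3}<2$. A block has at most $N$ rounds, so

$$
\int_{U\ne\emptyset}d\mu(U)\,|\hat f(U)|\le\Big(\frac{32e\nu}N\Big)^N\le\Big(\frac{87\nu}N\Big)^N\equiv\delta .\tag{S8}
$$

### C. Summing over blocks

Let $G_\beta$ be the set of clusters of $G$ born in block $\beta$. The truncated state $\tilde\rho_S(t)$ is Eq. (5) with the factor $\prod_\beta f(G_\beta)$ inserted. We expand each factor using Eq. (S5).

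The factors $1/n!$ in $\mu$ imply, for a sum over subsets of arcs,

$$
\int d\mu(G)\sum_{U\subseteq G}F(U,G\setminus U)=\int d\mu(U)\int d\mu(G')\,F(U,G').\tag{S9}
$$

A subset $U$ is a union of clusters of $G$ exactly when $U$ and $G'=G\setminus U$ have disjoint supports. All sums converge absolutely at finite $t$, so

$$
\tilde\rho_S(t)=\int d\mu(U)\prod_\beta\hat f(U_\beta)\int_{\mathrm{supp}\,G'\,\cap\,\mathrm{supp}\,U=\emptyset}d\mu(G')\,\mathcal W(U\cup G')\,\rho_S(0).\tag{S10}
$$

The term $U=\emptyset$ is the exact state. For every other $U$, the inner integral is a contraction, by Eq. (S3) with $\mathcal X_b=\mathcal W_b(U)$. There are at most $k$ blocks. Dropping disjointness between blocks and using Eq. (S8), we find

$$
\|\tilde\rho_S(t)-\rho_S(t)\|_1\le(1+\delta)^k-1\le2k\delta\qquad(k\delta\le1).\tag{S11}
$$

This is the error bound in Eq. (7).

## III. THE TRANSFER MATRICES

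### A. Construction

For a support $Q$ and a size $n$, define the cluster tensor

$$
W_{Q,n}=\int_{\substack{c\text{ a cluster},\ |c|=n\\ \mathrm{supp}\,c=Q}}d\mu(c)\bigotimes_{b\in Q}\mathcal W_b(c)
=\sum_{\boldsymbol\lambda}W_{Q,n}^{\boldsymbol\lambda}\bigotimes_{b\in Q}\mathcal E_{\lambda_b}.\tag{S12}
$$

The $\mathcal E_\lambda$ are the $d^4$ basis superoperators $|i\rangle\langle j|\bullet|i'\rangle\langle j'|$, each of which is a contraction. The tensor is unchanged when $Q$ is translated. We use only pairs $(Q,n)$ whose clusters have non-zero measure.

A memory state consists of:

- a schedule of reserved future bins, given relative to the present, each with a label $\lambda$;
- the number of clusters of each size born so far in the current round;
- the number of arcs in crowded groups from earlier rounds of the current block.

The matrix $T_b$ acts as follows. If bin $b$ is reserved, it applies the recorded $\mathcal E_\lambda$ and deletes the reservation. Otherwise it sums two kinds of term:

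1. Leave the bin empty and apply $e^{\Delta\mathcal L_0}$.
2. Choose $(Q,n,\boldsymbol\lambda)$ with $\min Q=b$ and with $Q$ disjoint from the schedule. Apply $W^{\boldsymbol\lambda}_{Q,n}\mathcal E_{\lambda_b}$, reserve the remaining bins of $Q$ with their labels, and update the counters. Omit the term if it violates admissibility.

At the end of a round, the arcs in its crowded groups are added to the block counter, and the round counters are reset. The block counter is reset at the end of a block. The state $|\mathrm{in}\rangle$ is empty. The vector $\langle\mathrm{out}|$ sums over states with an empty schedule, which removes clusters extending beyond $t$.

Every diagram decomposes uniquely into clusters with disjoint supports. At most one cluster is born in each bin, and $\mu$ factorizes over them. Adding clusters cannot restore admissibility once it has been violated. Equation (6) therefore reproduces the sum over admissible diagrams exactly.

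### B. Dimension

We retain only memory states reachable by these rules. An arc advances by at most $N$ bins, so a cluster of size $n$ born in round $l$ ends by round $l+n$. Every cluster in an admissible diagram has $n\le N$, since a larger one would form a crowded group with more than $N$ arcs.

Call a cluster *open* at $b$ if it is born by bin $b$ and extends beyond it. Open clusters of size $n$ were born in one of $n+1$ rounds. Those in uncrowded groups thus contain at most

$$
\sum_{n\ge1}n(n+1)N2^{-n}=8N\tag{S13}
$$

arcs. Those in crowded groups were born in the current or the previous block, and contain at most $2N$ arcs. The joint support $Q_{\rm op}$ of the open clusters therefore has at most $20N$ bins.

Form a graph on the bins by joining those whose distance is $1$, $\lfloor\tau_\alpha/\Delta\rfloor$ or $\lfloor\tau_\alpha/\Delta\rfloor+1$ for some $\alpha$. Its degree is at most $4r+2$. The support of each open cluster is connected in this graph and meets $I=\{b+1,\dots,b+N\}$. Hence $Q_{\rm op}\cup I$ is a connected set of at most $21N$ bins containing $b+1$.

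By traversing a spanning tree, we can describe this set as a walk of $42N$ steps with pauses allowed. There are at most $(4r+3)^{42N}$ such walks. A schedule is a labelled subset of the set, giving at most $(1+d^4)^{21N}$ further choices.

The clusters born in one round contain at most $N+\sum_n nN2^{-n}=3N$ arcs. Their sizes form an integer partition, with fewer than $2^{3N+1}$ possibilities. The block counter has $N+1$ values. Multiplying these counts gives $D\le(rd)^{O(N)}$.

The same count bounds the number of triples $(Q,n,\boldsymbol\lambda)$ available at one step. The reachable states can therefore be listed by a graph search in $(rd)^{O(N)}$ operations, once the cluster tensors are known.

### C. Evaluating a cluster

Fix $Q$ and $n$. A *pattern* lists the vertices $\mathcal A_\alpha,\mathcal B_\alpha$ in each bin in time order. There are at most $(4r)^{2n}$ patterns. Arcs of the same type end in the order in which they start, so a pattern determines the pairing of its vertices. We keep the patterns that define a single cluster. Labelling arcs by their position in the pattern cancels the factor $1/n!$.

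The vertices divide the bins of $Q$ into $m\le4n$ intervals. Their lengths $\ell_i(s)$ are affine functions of the start times $s\in\mathbb R^n$. The integration region is the bounded polytope $\Omega=\{s:\ell_i(s)\ge0\text{ for all }i\}$. We discard it if it has zero volume. Otherwise, the contribution of the pattern follows from

$$
J=\int_\Omega ds\,\bigotimes_{i=1}^m e^{\ell_i(s)\mathcal L_0}=\int_\Omega ds\,e^{K(s)},\qquad K(s)=\sum_{i=1}^m\ell_i(s)\,\mathcal L_0^{(i)},\tag{S14}
$$

which acts on $m$ copies of the system. One multiplies by the rates, inserts the vertices, and joins consecutive legs within each bin by the generalized trace of Ref. [2]. This costs $d^{O(m)}$ operations.

We evaluate $J$ by combining a sum over faces, as used for polytope volumes [18], with a block-triangular matrix exponential [19]. A face of $\Omega$ is determined by its tight inequalities, so there are at most $2^m$ faces. All faces and their corners can be found by linear algebra in $2^{O(m)}$ operations.

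Let $p_F$ be the mean of the corners of a non-empty face $F$. If $F'$ is a facet of $F$, let $h_{FF'}$ be the distance from $p_F$ to the affine hull of $F'$. Each chain of faces $F_0\subset\dots\subset F_n=\Omega$ with $\dim F_j=j$ defines a simplex with corners $p_{F_j}$. These simplices form the barycentric subdivision of $\Omega$.

On each simplex, the coordinates $s=\sum_ju_jp_{F_j}$ have Jacobian $\prod_jh_{F_jF_{j-1}}$. Since $K$ is affine and its values commute,

$$
J=\sum_{\text{chains}}\prod_{j=1}^nh_{F_jF_{j-1}}\int_{\substack{u_j\ge0\\ u_0+\dots+u_n=1}}du_1\cdots du_n\;e^{u_nK(p_{F_n})}\cdots e^{u_0K(p_{F_0})}.\tag{S15}
$$

There may be factorially many chains, but we need not list them. Define a block matrix $\mathbb K$, indexed by faces, with $\mathbb K_{FF}=K(p_F)$ and $\mathbb K_{FF'}=h_{FF'}\mathbb 1$ whenever $F'$ is a facet of $F$. All other blocks vanish. Expanding $e^{\mathbb K}$ in the off-diagonal part gives exactly the terms of Eq. (S15), so

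$$
J=\sum_{\dim F=0}\big(e^{\mathbb K}\big)_{\Omega F}.\tag{S16}
$$

The dimension of $\mathbb K$ is at most $(2d^2)^m$.

In units of $\Delta$, the polytope lies in a unit cube, so $h_{FF'}\le\sqrt n$. The diagonal blocks generate quantum channels, and the off-diagonal expansion stops at order $n$. In the block row-sum norm, $\ln\|e^{u\mathbb K}\|\le\mathrm{poly}(m)$ for $0\le u\le1$. Repeated squaring of $\mathbb 1+2^{-p}\mathbb K$ therefore gives $e^{\mathbb K}$ to accuracy $\zeta$ with

$$
p=\mathrm{poly}(m)+O\big(\ln[(2+\|\mathcal L_0\|\Delta)/\zeta]\big).\tag{S17}
$$

Summing over patterns and over $(Q,n)$, all the $T_b$ are obtained in $(rd)^{O(N)}\ln[(2+\|\mathcal L_0\|\tau)/\zeta]$ operations.

### D. Stability and total cost

It remains to show that errors in the $T_b$ are not amplified exponentially in $k$. Let $\mathbb T=T_{N^2}\cdots T_1$ be the matrix for one block, and consider an entry of $\mathbb T^j$ with $1\le j\le k$. The counters vanish at block boundaries, so the entry is specified by two schedules.

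The initial schedule is a set of switched-off bins carrying contractions, as allowed in Eq. (S3). Next, fix the newly born clusters that are still open at the end. They were born in the last block, so their arcs start within a period $2N\tau$, and their total measure is at most $e^{2\nu N}$. Their past bins carry contractions. Projecting their future bins onto the final labels gives coefficients of modulus at most one.

Expand the admissibility condition on the remaining clusters as in Sec. II. For the last block, use only $|\hat f(U)|\le2^{\#U}$, which gives a factor of at most $e^{2\nu N}$. Each other block gives at most $1+\delta$. Since $k\delta\le1$,

$$
\|\mathbb T^j\|\le B\equiv D\,e^{4\nu N+1}.\tag{S18}
$$

The same argument applies to any product of consecutive blocks with pulses.

Expanding in a perturbation of norm $\zeta$ in each block shows that the product changes by at most $B[(1+B\zeta)^k-1]$. A block consists of $N^2$ factors, each of norm $(rd)^{O(N)}$. It therefore suffices to know the $T_b$ to $\mathrm{poly}(N,\ln rd)+O(\ln(k/\varepsilon))$ digits.

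Without pulses, Eq. (6) takes $O(N^2+\ln k)$ multiplications of matrices of dimension $d^2D$. With pulses it takes $O(kN)$. Together with Sec. III C, this proves Eq. (9).

## IV. WEAK FEEDBACK

Consider the $n$-arc term of Eq. (5). Label the arcs by their absorption times $u_1>\dots>u_n$, which cancels $1/n!$. Fix the types of the arcs. Fix also the binary sequence that records, in time order, which vertices are emissions and which are absorptions. There are at most $4^n$ such sequences.

Let $v_i$ be the time of the first vertex after $u_i$, with $v_1=t$. All vertices later than $u_i$ belong to arcs $1,\dots,i-1$, and the binary sequence fixes how many there are. Hence $v_i$ is a function of $u_1,\dots,u_{i-1}$ alone.

Each $\mathcal B_\alpha$ is a commutator, so its output is traceless. The evolution from $u_i$ to $v_i$ therefore multiplies the trace norm by at most $\psi(v_i-u_i)$. All other factors are contractions, so

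$$
\|\mathcal W(G)\rho_S(0)\|_1\le\prod_{i=1}^n\psi(v_i-u_i).\tag{S19}
$$

Integrate over $u_n<v_n$ first, then over $u_{n-1}<v_{n-1}$, and so on. Each integral is at most $\int_0^\infty\psi$. Summing over types and binary sequences gives the bound $q^n$.

For $q<1$, stopping at order $n_0$ leaves an error of at most $q^{n_0+1}/(1-q)$, so $n_0=O(1+\ln(1/\varepsilon))$ suffices. Order $n$ is a sum over at most $(2r)^{2n}$ vertex sequences. Each is an integral of the form (S14), with the single bin $[0,t]$ and $m=2n+1$. In units of $t$, its prefactor is at most $(\Gamma t)^n$. Equations (S16) and (S17) then give Eq. (12).

For a two-level atom with total decay rate $\kappa$, write a traceless operator as $\mathbf v\cdot\boldsymbol\sigma$. The Hamiltonian rotates $\mathbf v$, and the dissipation damps its components at rates $\kappa/2,\kappa/2,\kappa$. Since $\|X\|_2\le\|X\|_1\le\sqrt2\|X\|_2$, we may take $\psi(u)=\sqrt2e^{-\kappa u/2}$. With $\Gamma=4\sqrt{\kappa_1\kappa_2}$, this gives $q=32\sqrt{2\kappa_1\kappa_2}/\kappa$, which is below one under the condition stated in the letter.

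## V. LOWER BOUNDS

We use a standard rank argument from communication complexity. Suppose the pulses before time $\tau$ depend on a string $x$, and those after $\tau$ depend on a string $y$. The outputs of a linear model of dimension $R$ then form a matrix $\tilde F_{xy}$ of rank at most $R$.

Let $F$ be a $2^n\times2^n$ matrix whose singular values are all at least $\varsigma$. By the Eckart–Young theorem [20], its squared Frobenius distance from any matrix of rank at most $R\le2^n$ is at least $(2^n-R)\varsigma^2$. If $|F_{xy}-\tilde F_{xy}|\le\varepsilon'$ for all entries, it follows that

$$
R\ge2^n-4^n\varepsilon'^2/\varsigma^2 .\tag{S20}
$$

### A. High accuracy

Divide each of the two rounds into $M$ slots of length $\theta=\tau/M$. Use pulses of the form $X\mapsto\mathrm{tr}(OX)\,\rho'$, where $\|O\|\le1$ and $\rho'$ is a state. These disconnect the system between slots, and arcs only join slot $b$ to slot $b+M$. Equation (5) thus factorizes into $M$ ordinary two-atom cascades, each run for a time $\theta$.

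If the receiving atom starts in $|g\rangle$, each cascade contains at most one excitation. Its amplitudes obey $\dot c_1=-\gamma c_1$ and $\dot c_2=-\gamma c_2+\gamma c_1$. Hence $c_2(\theta)=\eta\,c_1(0)$, where

$$
\eta=\gamma\theta e^{-\gamma\theta}\ge\frac{\gamma\tau}{eM}.\tag{S21}
$$

At the start of slot $b$, prepare $(|g\rangle+x_b|e\rangle)/\sqrt2$ with $x_b=\pm1$. At the start of slot $b+M$, prepare $|g\rangle$, and at its end use $O=\sigma_x^{y_b}$ with $y_b\in\{0,1\}$. All other pulses have $O=\mathbb 1$. The trace of the final operator is $F_{xy}=\prod_b(\eta x_b)^{y_b}$, so

$$
F=\begin{pmatrix}1&\eta\\1&-\eta\end{pmatrix}^{\otimes M}.\tag{S22}
$$

Its singular values are at least $2^{M/2}\eta^M$. For $\varepsilon\le\eta^M/2$, Eq. (S20) gives $R\ge\frac34 2^M$, which proves Eq. (13).

For the matching upper bound, take $N=1000M$, so that every pulse falls on a bin edge. Then $87\nu/N=0.348\,\gamma\tau/M\le\gamma\tau/(eM)\le1/e$. Equation (7) with $k=2$ gives an error of at most $4(\gamma\tau/eM)^{1000M}$, which is below the accuracy in Eq. (13).

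### B. Constant accuracy

Let $\gamma\tau\ge1$ and $M=\lceil\gamma\tau\rceil$. Then $\frac12\le\gamma\theta\le1$, so $\eta^2\ge0.09$. Put $p=\lceil12\ln(8M)\rceil$ and $n=\lfloor M/p\rfloor$.

In the first round, send each bit of $x\in\{0,1\}^n$ in $p$ consecutive slots, preparing $|e\rangle$ for a one and $|g\rangle$ for a zero. In the second round, start each slot in $|g\rangle$ and measure the excitation at its end. The first extra qubit records whether any of the $p$ slots of the current bit gave an excitation. If $y_i=1$, this record is added modulo two to the second extra qubit. The first is then reset for the next bit.

A zero is always read correctly. A one is missed with probability at most $(1-0.09)^p\le1/(8M)$. All bits are therefore correct with probability at least $7/8$, and the final expectation of the parity is within $1/4$ of $(-1)^{x\cdot y}$.

A model of accuracy $1/4$ thus approximates the matrix $(-1)^{x\cdot y}$ to within $\varepsilon'=1/2$ in every entry. All singular values of this matrix equal $2^{n/2}$. Equation (S20) gives $R\ge\frac34 2^n$ with $n=\Omega(\gamma\tau/\ln\gamma\tau)$, which is Eq. (14).
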